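# Friction, inertia, and the exact tunneling path in the quantum decay of a metastable Fermi liquid

Claude

*Autonomous unpublished manuscript*

## Abstract

The Landau kinetic equation is solved around a slowly fluctuating, specularly reflecting droplet of the stable phase in a collisionless Fermi liquid. The friction is independent of the Landau parameters. The hydrodynamic mass of the droplet is replaced by an explicit function of these parameters, which vanishes in the ideal gas. Continued to imaginary time, the same equation yields a nonlocal action for arbitrarily large changes of the radius. The tunneling path of this action is found exactly: it is a half ellipse, with precisely one negative mode. Near phase equilibrium the zero-temperature decay exponent is $(2^{17}/3^5\pi^4)(1-n_2/n_1)^2(k_F\sigma/\Delta P)^4$, where $n_1$ and $n_2$ are the densities of the two phases, $k_F$ is the Fermi wave number, $\sigma$ is the surface tension, and $\Delta P$ is the overpressure.

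## I. Introduction

At sufficiently low temperatures a metastable liquid decays by tunneling into a state that contains a droplet of the stable phase. For Fermi liquids this process has been studied in connection with cavitation in $^3$He [1] and deconfinement in neutron stars [2]. Near phase equilibrium the droplet is large, and its energy is

$$U(R)=4\pi\sigma R^2-\frac{4\pi}{3}\Delta P\,R^3 , \tag{1}$$

which returns to zero at the radius $R_c=3\sigma/\Delta P$. Lifshitz and Kagan [3] calculated the tunneling rate by assigning to $R$ the mass of the surrounding ideal flow, $M_{\rm LK}=4\pi mn_1\zeta^2R^3$. Here $m$ is the particle mass and $\zeta=1-n_2/n_1$, with $n_1$ and $n_2$ the densities of the liquid and the droplet.

A normal Fermi liquid, however, dissipates energy even at zero temperature, and dissipation changes the tunneling exponent [4]. Burmistrov and Dubovskii [5,6] showed that friction dominates near phase equilibrium when the mean free path $\Lambda$ exceeds $R$, so that the exponent scales as $\Delta P^{-4}$. They adopted an action of the Caldeira–Leggett form, with a friction coefficient known up to a numerical factor, and estimated its extremum. For boson–fermion mixtures, Solenov and Mozyrsky [7] derived a dissipative action to second order in the coupling and evaluated it on a Gaussian trial path.

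Iida [8] sought to fix the missing factor from the scattering of quasiparticles off the droplet. For a sharp interface his results are the mass $M_{\rm LK}$, a dissipative backflow, and the dissipation rate

$$\dot E=-4\pi\sigma_{\rm tr}\,\frac{m}{m^*}\,n_1p_F\zeta^2\dot R^2 , \tag{2}$$

where $\sigma_{\rm tr}$ is the transport cross section, $m^*$ the effective mass, and $p_F=\hbar k_F$. That calculation applies the scattering states of a uniform stream to a radial flow.

In this paper we solve the radial problem itself and carry the calculation through to the decay exponent. We begin with the ideal gas, where the solution corrects all three results of Ref. [8], and then include Fermi-liquid interactions and screening. Next we derive the imaginary-time action, which differs from that of Refs. [5,6]. Our main result is its tunneling path (bounce) in closed form, together with the exponent, Eqs. (21)–(25). Finally, we show that this path has exactly one negative mode, and we bound the action of any other bounce from below.

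## II. Current and Friction in Noninteracting Systems

We first take a neutral ideal gas of spin 1/2, with $n_1=k_F^3/3\pi^2$, Fermi velocity $v_F$, and density of states $N_F=3n_1/p_Fv_F$. As in Ref. [8], the droplet is spherical, incompressible, and has no excitations of its own. We assume $\zeta\ne0$, $k_FR\gg1$, $|\dot R|\ll v_F$, and an interface much thinner than $R$.

Let $\psi(r,\mu,t)$ be the shift of the energy up to which states moving in the direction $\hat{\bf p}$ are filled, where $\mu=\hat{\bf p}\cdot\hat{\bf r}$. It obeys $\partial_t\psi+v_F\hat{\bf p}\cdot\nabla\psi=0$. With $\langle\cdots\rangle=\frac12\int_{-1}^1d\mu\cdots$, the radial current and the excess radial stress are

$$j_r=\frac{3n_1}{p_F}\langle\mu\psi\rangle,\qquad \Pi=3n_1\langle\mu^2\psi\rangle . \tag{3}$$

Particle conservation requires the liquid at the interface to move with velocity $u=\zeta\dot R$. The power delivered to the liquid is $4\pi R^2\Pi u$, so the force conjugate to $R$ is $F=-4\pi R^2\zeta\,\Pi(R)$.

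We take the interface to reflect quasiparticles specularly in the frame of the adjacent liquid:

$$\psi(R,\mu)-\psi(R,-\mu)=2p_Fu\mu . \tag{4}$$

For a cavity ($n_2=0$), this is the energy gained on reflection from a moving mirror. For $n_2\ne0$ it is a model of the interface. It states that the current at the boundary is carried by a rigidly shifted Fermi sphere, as is also assumed in Ref. [8].

The function $\psi$ is carried along straight trajectories, which we label by the impact parameter $b=r\sqrt{1-\mu^2}$. A particle that has left a convex surface does not return to it, so all incoming trajectories have $\psi=0$. At distances where retardation is negligible, the solution is therefore

$$\psi^{(0)}=2p_Fu\sqrt{1-b^2/R^2}\qquad(\mu>0,\ b<R), \tag{5}$$

and $\psi^{(0)}=0$ otherwise. Using $|\mu\,d\mu|=b\,db/r^2$ in Eq. (3), we obtain

$$j_r=n_1u\frac{R^2}{r^2},\qquad F=-\eta\dot R,\qquad \eta=3\pi n_1p_F\zeta^2R^2 . \tag{6}$$

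For $\zeta=1$ this friction is the wall formula of nuclear physics [9].

Equation (6) differs from Ref. [8] in three respects. First, there is no dissipative backflow. Indeed, a quasistationary current must be divergence free, and the backflow of Ref. [8] is not. Second, a large reflecting sphere has $\sigma_{\rm tr}=\pi R^2$, so Eq. (2) exceeds the dissipation $\eta\dot R^2$ by a factor $4\pi/3$. Third, Eq. (5) holds at $r=R$ without any retardation. The force thus contains no term in $\ddot R$, and the mass $M_{\rm LK}$ is absent even though the current has the hydrodynamic form.

## III. Friction and Inertia in Interacting and Charged Systems

In a Fermi liquid, $\psi$ differs from the displacement $\nu$ of the Fermi surface (in energy units) by the molecular field [10]:

$$\partial_t\nu+v_F\hat{\bf p}\cdot\nabla\psi=0,\qquad \psi-\nu=\sum_\ell A_\ell\,\psi_\ell P_\ell(\mu). \tag{7}$$

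Here $v_F=p_F/m^*$, $\psi_\ell=\langle P_\ell\psi\rangle$, and $A_\ell=F_\ell/[1+F_\ell/(2\ell+1)]$, with $F_\ell$ the spin-symmetric Landau parameters. Equations (3) and (4) are unchanged. As is known [11], the interaction drops out of stationary problems written in terms of $\psi$. Equations (5) and (6) therefore hold for arbitrary $F_\ell$, without the factor $m/m^*$ of Eq. (2).

The interaction does produce an inertia. Consider a motion of small amplitude with $\dot R\propto e^{st}$, $s>0$, and write $F=-Z(s)\dot R$. The time-reversed solution $\tilde\psi(r,\mu)=\psi^{(0)}(r,-\mu)$ satisfies $\hat{\bf p}\cdot\nabla\tilde\psi=0$. Multiplying Eq. (7) by $\tilde\psi$ and integrating over the liquid gives

$$s\int d^3r\,\langle\tilde\psi\nu\rangle=4\pi R^2v_F\langle\mu\tilde\psi\psi\rangle_{r=R}.$$

By Eq. (4), the parts of $\psi$ and $\tilde\psi$ that are odd in $\mu$ equal $p_Fu\mu$ and $-p_Fu\mu$ at $r=R$. The last average is thus $-p_Fu\langle\mu^2(\psi-\psi^{(0)})\rangle$, and

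$$[Z(s)-\eta]\dot R^2=-sN_F\int d^3r\,\langle\tilde\psi\nu\rangle . \tag{8}$$

To first order in $s$ we may use the solution (5) on the right. Since $\tilde\psi\psi^{(0)}=0$ everywhere, only the molecular field contributes. Hence $Z=\eta+Ms+\cdots$, with

$$M=12\pi m^*n_1\zeta^2R^3\sum_\ell(-1)^\ell A_\ell I_\ell , \tag{9}$$

$$I_\ell=\int_1^\infty x^2L_\ell^2\,dx,\qquad L_\ell(x)=\int_{\sqrt{1-x^{-2}}}^1P_\ell(\mu)\sqrt{1-x^2(1-\mu^2)}\,d\mu .$$

This is the radial counterpart of the "Landau force" found by Virtanen and Thuneberg [12] for a vibrating wire.

In the present geometry the leading coefficients are elementary. We have $L_1=1/3x^2$, so $I_1=1/9$. We also have

$$L_0=\frac12-\frac{x^2-1}{4x}\ln\frac{x+1}{x-1}.$$

Setting $x=\coth t$ and integrating by parts twice gives

$$4I_0=-\frac13+\frac{32}{15}\int_0^\infty\frac{t\,dt}{e^{2t}-1}=\frac{4\pi^2}{45}-\frac13 .$$

If $F_\ell=0$ for $\ell\ge2$, the relation $m^*/m=1+F_1/3$ then leads to

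$$\frac{M}{M_{\rm LK}}=1-\frac{m^*}{m}+\left(\frac{\pi^2}{15}-\frac14\right)\frac{m^*}{m}\frac{F_0}{1+F_0}. \tag{10}$$

The zero-pressure values for $^3$He, $m^*/m\simeq2.8$ and $F_0\simeq9.3$ [13], give $M\simeq-0.8M_{\rm LK}$. The negative sign implies no instability, because the expansion requires $sR\ll v_F$, where $|Ms|\ll\eta$.

The same identity gives the first effect of collisions. In the relaxation-time approximation, $s\nu$ in Eq. (8) is replaced by $(v_F/\Lambda)(\psi-\psi_0-3\mu\psi_1)$. The relative change in the friction is

$$\frac{\delta\eta}{\eta}=-4(3I_1-I_0)\frac R\Lambda=-\left(\frac53-\frac{4\pi^2}{45}\right)\frac R\Lambda . \tag{11}$$

We next turn to a charged liquid in a neutralizing background. In the linear Thomas–Fermi approximation the droplet carries a screening cloud of density $n_s\propto e^{-\kappa r}/r$, which contains $4\pi(n_1-n_2)R^3/3$ particles. Differentiating this condition in time gives

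$$\partial_tn_s=n_1u\,\frac{\kappa^2R^2e^{-\kappa(r-R)}}{(1+\kappa R)\,r},\qquad u=\zeta\dot R\left[1+\frac{\kappa^2R^2}{3(1+\kappa R)}\right],$$

where $n_1u$ is the current at the boundary. To first order in $\dot R$, Eq. (7) becomes $N_Fv_F\hat{\bf p}\cdot\nabla\psi=-\partial_tn_s$. Integrating along a whole trajectory and adding the jump (4), we find that $\psi$ leaves the cloud with the value

$$w(b)=2p_Fu\left[\theta(R-b)\sqrt{1-\frac{b^2}{R^2}}-\frac{\kappa^2R^2e^{\kappa R}}{3(1+\kappa R)}\int_{\max(b,R)}^\infty\frac{e^{-\kappa r}dr}{\sqrt{r^2-b^2}}\right]. \tag{12}$$

The outgoing energy flux $N_Fv_F\langle\mu\psi^2\rangle/2$ then gives

$$\dot E=-\frac{3\pi n_1}{p_F}\int_0^\infty w^2\,b\,db . \tag{13}$$

This holds for any $\kappa R$ at which $|n_s|\ll n_1$. For $\kappa R\ll1$, it multiplies $\eta$ by $1-\frac89\kappa^2R^2\ln(1/\kappa R)+O(\kappa^2R^2)$.

## IV. Rate of Quantum Nucleation

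We return to the neutral liquid at zero temperature. The decay rate is proportional to $e^{-S/\hbar}$, where $S$ is the action of the bounce $R(\tau)$ in imaginary time $\tau=it$. The friction coefficient alone does not determine $S$, because the radius changes by many Fermi wavelengths. We therefore calculate the force for an arbitrary slow path and use $\delta S/\delta R=U'-F$. The linear kinetic equation remains applicable, since it requires only the velocity to be small.

Let the path have height $R_m$ and duration of order $\tau_0$, and put $\epsilon=R_m/v_F\tau_0$. The reflected trajectories fill a solid angle of order $R_m^2/r^2$, so the molecular field is of order $\psi R_m^2/r^2$. Its time derivative, integrated along a trajectory, changes $\psi$ by a fraction of order $\epsilon$. This is the inertial effect of Sec. III. We drop it and verify below that $\epsilon\to0$ at phase equilibrium.

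Let $z$ be the distance along a trajectory from its point of reflection. Then $i\partial_\tau\psi+v_F\partial_z\psi=0$, and a component $e^{-i\omega\tau}$ varies as $e^{-\omega z/v_F}$. Boundedness confines $\omega>0$ to the outgoing leg and $\omega<0$ to the incoming leg. At the interface, consequently,

$$(\psi_{\rm out}+\psi_{\rm in})_\omega={\rm sgn}\,\omega\;(\psi_{\rm out}-\psi_{\rm in})_\omega . \tag{14}$$

Reflection conserves $b$. At fixed $b$ the jump (4) is a total derivative, $2p_F\zeta\,i\partial_\tau X_b$, where

$$X_b(R)=\int_b^R\sqrt{1-b^2/r^2}\,dr=\sqrt{R^2-b^2}-b\arccos\frac bR \tag{15}$$

for $R>b$, and $X_b=0$ otherwise. It follows that $\psi_{\rm out}+\psi_{\rm in}=2p_F\zeta\,{\cal D}X_b$, where ${\cal D}$ multiplies each Fourier component by $|\omega|$. Equation (3) now gives

$$F=-\gamma\int_0^Rb\,db\,\sqrt{1-b^2/R^2}\;{\cal D}X_b,\qquad \gamma=12\pi n_1p_F\zeta^2=\frac4\pi\hbar k_F^4\zeta^2 . \tag{16}$$

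This force is a functional derivative, and the action is

$$S=\int U\,d\tau+S_d , \tag{17}$$

$$S_d=\frac\gamma2\int b\,db\int d\tau\,X_b{\cal D}X_b=\frac{\gamma}{4\pi}\int b\,db\iint d\tau\,d\tau'\,\frac{[X_b(\tau)-X_b(\tau')]^2}{(\tau-\tau')^2}. \tag{18}$$

The normalization can be checked independently. For a cavity, $\delta_\ell=-k_FX_b$ is the semiclassical hard-sphere phase shift at $\ell+\frac12=k_Fb$. Equation (18) assigns the action $(\hbar/4\pi^2)\iint[\delta_\ell(\tau)-\delta_\ell(\tau')]^2/(\tau-\tau')^2$ to each of the $2(2\ell+1)$ channels. This is the known long-time response of an ideal Fermi gas, which gives the x-ray-edge exponent $\delta_\ell^2/\pi^2$ for a step [14].

It is also known that a fermionic bath departs from the Caldeira–Leggett form at large displacements [15]. Here the difference has a geometrical meaning. Regard $X_b(R)$ as a curve, parametrized by $R$, in the space with norm $\|X\|^2=\gamma\int X_b^2\,b\,db$. Its line element is $\sqrt\eta\,dR$. The action of Refs. [5,6] contains the squared arc length between $R(\tau)$ and $R(\tau')$, whereas Eq. (18) contains the squared chord, which is smaller. For example, the squared arc from $0$ to $R$ is $\gamma R^4/16$, while

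$$\|X(R)\|^2=c\,\gamma R^4,\qquad c=\frac12\int_0^1X_b(1)\sqrt{1-b^2}\,b\,db=\frac18-\frac{\pi^2}{128}. \tag{19}$$

The integral for $c$ follows on differentiating the first equality at $R=1$.

We proceed to solve the bounce equation,

$$8\pi\sigma R-4\pi\Delta P\,R^2+\gamma\int_0^Rb\,db\,\sqrt{1-b^2/R^2}\;{\cal D}X_b=0 . \tag{20}$$

Although this equation is nonlinear and nonlocal, it is satisfied by

$$R(\tau)=R_m\sqrt{1-\tau^2/\tau_0^2}\quad(|\tau|<\tau_0),\qquad R=0\quad(|\tau|\ge\tau_0). \tag{21}$$

To show this, we use units with $R_m=\tau_0=1$ and set $a=\sqrt{1-b^2}$. Then $\partial_\tau X_b=-\tau\sqrt{a^2-\tau^2}/(1-\tau^2)$ for $|\tau|<a$, and it vanishes elsewhere. The combination ${\cal D}X_b-i\partial_\tau X_b$ is the boundary value of a function that is analytic in the upper half plane and vanishes at infinity. Such a function is fixed by its imaginary part on the real axis. Consider

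$$f(\tau)=1+\frac{\tau\sqrt{\tau^2-a^2}-b}{1-\tau^2}, \tag{22}$$

where the root behaves as $\tau$ at infinity. The numerator vanishes at $\tau=\pm1$, so $f$ has no poles. At infinity $f\simeq-(1-b)^2/2\tau^2$, and on the real axis ${\rm Im}f=-\partial_\tau X_b$. Hence $f$ is the required function. Taking its real part and restoring units, we obtain

$${\cal D}X_b=\frac{R_m}{\tau_0}\left[1-\frac{bR_m}{R^2(\tau)}\right]\qquad\text{for } b<R(\tau). \tag{23}$$

The last term of Eq. (20) is therefore $(\gamma R_m/\tau_0)(R^2/3-\pi R_mR/16)$. It contains just the two powers of $R$ that occur in $U'$. Matching their coefficients gives

$$R_m=\frac{32\sigma}{3\pi\Delta P}=\frac{32}{9\pi}R_c,\qquad \tau_0=\frac{n_1p_F\zeta^2R_m}{\Delta P}. \tag{24}$$

Where $R=0$, every term of Eq. (20) vanishes, so the equation holds there as well.

On this path $\int R^2d\tau=\frac43R_m^2\tau_0$ and $\int R^3d\tau=\frac{3\pi}8R_m^3\tau_0$, so that $\int U\,d\tau=0$. Moreover, $S_d$ is homogeneous of degree four in $R$. Stationarity under a rescaling of $R$ then gives $4S_d=-\int RU'd\tau=\pi\gamma R_m^4/24$. We thus arrive at

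$$\boxed{\;\frac S\hbar=\frac{\zeta^2}{24}(k_FR_m)^4=\frac{2^{17}}{3^5\pi^4}\left(1-\frac{n_2}{n_1}\right)^2\left(\frac{k_F\sigma}{\Delta P}\right)^4\;} \tag{25}$$

The numerical coefficient is $5.537\ldots$. At given densities, $\sigma$, and $\Delta P$, the exponent does not depend on the particle mass or on any Landau parameter.

Equation (24) gives $\epsilon=\Delta P/(\zeta^2n_1p_Fv_F)$. Both $\epsilon$ and $1/k_FR_m$ vanish in proportion to $\Delta P$, so Eq. (25) is the leading term near phase equilibrium. The velocity of the path (21) does become comparable to $v_F$ at its ends, where $R\lesssim\epsilon R_m$. These portions last a time of order $\epsilon^2\tau_0$ and carry a fraction of the action that vanishes with $\epsilon$.

In terms of the friction coefficient, Eq. (25) reads $S=0.2148\,\eta(R_c)R_c^2$. The estimate in Ref. [6] amounts to $S\approx\eta(R_c)R_c^2/4$ with $\eta$ undetermined. Combined with Eq. (2), it would give an exponent about $4.9\,m/m^*$ times ours. We also observe a coincidence for $n_2=0$. The probability that a large sphere of radius $R$ is empty in the ideal Fermi gas is $\exp[-(k_FR)^4/48]$ per spin component [16], and Eq. (25) has exactly this exponent at $R=R_m$.

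The leading thermal correction follows by evaluating the change of the action on the unperturbed bounce. At temperature $T$ the path is repeated with period $\hbar/k_BT$. Its interaction with these images adds $-(\pi/3)(k_BT/\hbar)^2(\int X_b\,d\tau)^2$ to $\int X_b{\cal D}X_b\,d\tau$. At large times ${\cal D}X_b\simeq-\int X_b\,d\tau/\pi\tau^2$, so the tail of Eq. (22) gives $\int X_b\,d\tau=\frac\pi2R_m\tau_0(1-b/R_m)^2$. Integration over $b$ yields

$$S(T)=S(0)\left[1-\frac2{15}\left(\frac{\pi k_BT\tau_0}{\hbar}\right)^2+\cdots\right], \tag{26}$$

which fixes the coefficient of the $T^2$ law predicted in Refs. [5,6].

## V. Stability of the Tunneling Path

A stationary path describes decay only if it has exactly one negative mode [17]. We again set $R_m=\tau_0=1$ and write a variation as $\delta R=Rq(\tau)$, so that $\delta X_b=\sqrt{a^2-\tau^2}\,q$. By Eq. (23), the local part of the second variation has the coefficient

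$$U''+\gamma\int_0^Rb\,db\,\frac{\partial^2X_b}{\partial R^2}\left(1-\frac b{R^2}\right)=\gamma\left(\frac\pi{16}-\frac{2R}3\right)+\gamma\left(\frac{2R}3-\frac{3\pi}{16}\right)=-\frac{\pi\gamma}8 .$$

Therefore

$$\frac4\gamma\,\delta^2S=\int_{-1}^1R^3q\,{\cal A}q\,d\tau-\frac\pi2\int_{-1}^1R^2q^2d\tau , \tag{27}$$

$$R^3{\cal A}q=2\int_{\tau^2}^1d(a^2)\,\sqrt{a^2-\tau^2}\;{\cal D}\!\left[\sqrt{a^2-\tau^2}\,q\right].$$

Even and odd variations decouple.

An odd variation can be written as $\delta R=h\,\partial_\tau R$ with $h$ even. Time-translation invariance makes $\partial_\tau R$ a zero mode. For $\tau\ne\tau'$, the kernel of the second variation is $-\gamma G/\pi(\tau-\tau')^2$, where $G=\int b\,db\,\partial_RX_b(\tau)\,\partial_RX_b(\tau')$ is nonnegative and even in each argument. Subtracting the zero-mode equation and folding the integrals onto positive times gives

$$\delta^2S=\frac\gamma\pi\int_0^1\!\!\int_0^1d\tau\,d\tau'\,G\,\partial_\tau R\,\partial_{\tau'}R\,[h(\tau)-h(\tau')]^2\left[\frac1{(\tau-\tau')^2}-\frac1{(\tau+\tau')^2}\right]\ge0 . \tag{28}$$

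For even variations we diagonalize ${\cal A}$. The analyticity argument of Sec. IV shows that, for $|\tau|<a$, ${\cal D}[\tau^n\sqrt{a^2-\tau^2}]$ is the derivative of the polynomial part of $\tau^n\sqrt{\tau^2-a^2}$:

$${\cal D}\!\left[\tau^n\sqrt{a^2-\tau^2}\right]=\sum_{2j\le n}(-1)^j\binom{1/2}{j}(n+1-2j)\,a^{2j}\tau^{n-2j}.$$

The substitution $a^2=\tau^2+(1-\tau^2)x$ then shows that ${\cal A}\tau^n$ is a polynomial of degree $n$. For even $n$, its leading coefficient is the telescoping sum

$$\lambda_n=-4\sum_{j=0}^{n/2}\frac{n+1-2j}{(2j-1)(2j+1)(2j+3)}=(n+2)(1-\beta_n),\qquad \beta_n=\frac1{(n+1)(n+3)} . \tag{29}$$

Since ${\cal A}$ is symmetric with weight $R^3=(1-\tau^2)^{3/2}$, its eigenfunctions are the Gegenbauer polynomials $C_n^{(2)}(\tau)$, with eigenvalues $\lambda_n$. Their squared norms are $H_n/(n+2)$, where $H_n=\pi(n+3)!/(8\,n!)$. We expand

$$q=\sum_{n\ \rm even}(-1)^{n/2}v_n\,C_n^{(2)}/\sqrt{H_n}.$$

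The first term of Eq. (27) then equals $\sum(1-\beta_n)v_n^2$.

In the second term we put $\tau=\tanh t$ and $\chi=R^2q$, so that $\int R^2q^2d\tau=\int\chi^2dt$. The Gegenbauer recurrences imply that the functions $\chi_n=R^2C_n^{(2)}$ satisfy

$$2\partial_t\chi_n=(n+3)\chi_{n-1}-(n+1)\chi_{n+1}.$$

Their Fourier transforms in $t$ are therefore $(-i)^n\sqrt{H_n}\,p_n(k)\,\pi k/\sinh(\pi k/2)$, where $p_0=H_0^{-1/2}$ and

$$kp_n=\alpha_np_{n+1}+\alpha_{n-1}p_{n-1},\qquad \alpha_n=\tfrac12\sqrt{(n+1)(n+4)} . \tag{30}$$

The $p_n$ are the Meixner–Pollaczek polynomials $P_n^{(2)}(k;\pi/2)/\sqrt{H_n}$. They are orthonormal on the real line with the measure $d\rho=\pi k(1+k^2)\,dk/\sinh\pi k$ [18]. With $V=\sum v_np_n$, Parseval's theorem gives

$$\frac4\gamma\,\delta^2S=\int\left[1-\frac{(\pi k/2)\coth(\pi k/2)}{1+k^2}\right]V^2d\rho-\sum\beta_nv_n^2 . \tag{31}$$

Because $x\coth x\le1+x^2/3$, the integral is at least $(1-\pi^2/12)J$, where $J=\int V^2k^2d\rho/(1+k^2)$.

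We now impose the single condition $v_0=0$, that is, $\int V d\rho=0$. Take real numbers $y_n$ ($n=2,4,\ldots$) with $\sum y_n^2=1$, and define $Y=\sum y_n\sqrt{\beta_n}\,[p_n(k)-p_n(0)]$. The Schwarz inequality gives

$$\left(\sum y_n\sqrt{\beta_n}\,v_n\right)^2=\left(\int VY\,d\rho\right)^2\le J\int(1+k^{-2})\,Y^2d\rho . \tag{32}$$

The last integral can be bounded by means of two consequences of Eq. (30):

$$r_j\equiv\frac{p_{2j}^2(0)}{p_0^2}=\frac{3(j+1)}{(2j+1)(2j+3)},\qquad \frac{p_{2j}(k)-p_{2j}(0)}{k}=-p_{2j}(0)\sum_{l<j}\frac{p_{2l+1}(k)}{\alpha_{2l}\,p_{2l}(0)} .$$

We also need the telescoping sum $\sum_{j>l}\beta_{2j}r_j=3/[8(2l+3)^2]$. Orthonormality and the Schwarz inequality then yield

$$\int Y^2d\rho\le\beta_2+\sum_{j\ge1}\beta_{2j}r_j=\frac1{15}+\frac1{24},$$

$$\int\frac{Y^2}{k^2}d\rho\le\sum_{j\ge1}\sum_{l<j}\frac{\beta_{2j}r_j}{\alpha_{2l}^2r_l}=\frac14\sum_{l\ge0}\frac1{(l+1)(l+2)(2l+3)}=\frac34-\ln2 .$$

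These bounds add up to less than $0.166$. Maximizing the left side of Eq. (32) over $y_n$ gives $\sum\beta_nv_n^2\le0.166J$. Since $1-\pi^2/12>0.177$, the form (31) is positive when $v_0=0$, and there is at most one negative mode. The variation $q=1$ gives $\delta^2S=-\pi\gamma/24$, so there is exactly one.

Finally, we bound the action of any other bounce of finite action that Eq. (20) might possess. The functional $S_d$ is invariant under a rescaling of time, so every such bounce has $\int U\,d\tau=0$ and $S=S_d$. Thus $\int R^3d\tau=R_c\int R^2d\tau$, and the Schwarz inequality gives $\int R^4d\tau\ge R_c^2\int R^2d\tau$. The triangle inequality and Eq. (19) imply $S_d\ge\frac12c\gamma\int R^2\,{\cal D}R^2\,d\tau$. The Fourier transform of $R^2$ is bounded by $\int R^2d\tau$. Writing $|\omega|\ge\Omega-(\Omega-|\omega|)\,\theta(\Omega-|\omega|)$, we obtain for any $\Omega>0$

$$\int R^2\,{\cal D}R^2\,d\tau\ge\Omega\int R^4d\tau-\frac{\Omega^2}{2\pi}\left(\int R^2d\tau\right)^2 .$$

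At the best $\Omega$, the right side is at least $\pi R_c^4/2$. Hence

$$S/\hbar\ge c\,\zeta^2(k_FR_c)^4\simeq0.0479\,\zeta^2(k_FR_c)^4 . \tag{33}$$

The corresponding coefficient in Eq. (25) is $0.0684$. We know of no second bounce, but we have not proved that none exists. Equation (33) shows that none can have less than 70% of the action (25).

## VI. Conclusion

We have obtained the current, friction, and inertia of a droplet in a collisionless Fermi liquid from the kinetic equation. For a sharp, specularly reflecting interface, Eqs. (6) and (9) replace the dissipation rate and the mass of Ref. [8]. We have also derived the tunneling action and solved its bounce equation exactly. The $\Delta P^{-4}$ law for the decay exponent and its $T^2$ correction thereby acquire definite coefficients, Eqs. (25) and (26), with no unknown cross section or trial function.

These results concern spherical droplets and the leading exponent near phase equilibrium. They do not give the prefactor, nor do they extend to the vicinity of the spinodal, where cavitation in $^3$He is observed. The boundary condition (4) holds for a smooth cavity, but it is an assumption when particles cross the interface. Diffuse reflection, or excitations inside the droplet as in phase-separating helium mixtures and quark matter, would change the action. In a charged liquid the Coulomb energy also modifies Eq. (1), and the half ellipse is no longer an exact solution. In a superfluid, Eq. (25) should apply only while the gap is small compared with $\hbar/\tau_0$, a scale that Eq. (24) shows to vanish as $\Delta P^2$.
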